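\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\br}{{\bf r}}
\newcommand{\bp}{{\bf p}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cU}{{\cal U}}
\begin{document}

\title{Explosion-implosion duality between Bose-Einstein condensates\\ of arbitrary scattering lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the explosion-implosion duality of the Gross-Pitaevskii equation to three dimensions and to any two atomic species with fixed non-zero couplings $g$ and $g'$, including couplings of opposite sign. A pulsed, purely confining harmonic trap makes the first species reproduce a rescaled copy of the evolution of the second, to any accuracy and at all but an arbitrarily small fraction of the times. The pulses depend neither on the initial state nor on the number of atoms. We prove that this is possible if and only if $(g'/g)(d\tau/dt)\det\Lambda\geq1$, where $\tau(t)$ and $\Lambda(t)$ relate the time and the space coordinates of the two systems. In particular, a repulsive condensate can replay backwards the evolution of an attractive one, and conversely, while no such trap can make a species undo its own evolution.
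\end{abstract}

\maketitle

A duality allows one experiment to stand in for another. A well known instance relates a supernova explosion to the implosion of a laser-driven plasma \cite{astro}. Ghosh \cite{ghosh} found its counterpart for the Bose-Einstein condensate (BEC) described by the Gross-Pitaevskii equation (GPE). In this letter we determine when such a duality can be established between two condensates of fixed scattering lengths, in one, two or three dimensions, if a harmonic trap is the only tool available.

The duality of Ref.~\cite{ghosh} is the lens transformation \cite{tala} associated with the inversion $\tau=-\beta^2/t$. It holds without a trap or in a particular isotropic one. It requires a scale-invariant interaction, which for the cubic GPE means two dimensions. The transformation also leaves the coupling unchanged. Rescaling the number of atoms compensates for a different magnitude of the coupling, but not for a different sign, so the exchange of species envisaged in Ref.~\cite{ghosh} cannot connect repulsion with attraction. Scale-invariant gases can be treated in any isotropic trap \cite{scal}, and their expansion and its reversibility have been studied experimentally \cite{efi}. The most general exact mapping known to us, that of Wamba, Pelster and Anglin \cite{wamba}, holds in every dimension. Outside two dimensions it requires a time-dependent scattering length, and it too preserves the sign of the interaction. A negative effective mass, which exchanges the roles of repulsion and attraction, is available for wave-packets in a band of an optical lattice \cite{lattice}. Time reversal in a kicked lattice is degraded by the interaction \cite{martin}, and echo schemes for interacting lattice systems assume that its sign can be switched \cite{echo}.

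We show that scale invariance, a lattice and a Feshbach resonance can all be dispensed with. The evolution of any species in any harmonic trap has a dual description in terms of any other species in a pulsed confining trap. The duality applies to the whole wave-function, at any strength of the interaction. It includes the solutions that collapse in a finite time, which were excluded in Ref.~\cite{ghosh}. It holds to any prescribed accuracy rather than identically, and we shall see that this is unavoidable.

We further show that a single inequality decides which transformations can be realized in this way. One consequence is that the two clocks must run in the same direction if the scattering lengths have the same sign, and in opposite directions otherwise. In the first case we obtain a three dimensional version of the inversion of Ref.~\cite{ghosh}. In the second case the explosion of one species is replayed backwards, as an implosion of the other.

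Several ingredients of the construction are known. Mielnik \cite{mielnik} showed that attractive oscillator kicks can invert the free evolution of a single particle. Fast dilations by quadratic potentials were used to control linear Schr\"odinger equations in Ref.~\cite{bp}. It is known in nonlinear geometrical optics that a sufficiently weak focus is crossed linearly \cite{carles}, and averaging in the interaction picture is standard in dispersion management \cite{gt}. Recent controllability theorems for nonlinear Schr\"odinger equations \cite{control} steer one given state to another, using non-harmonic potentials adapted to these states. Here, one harmonic trap has to reproduce the entire nonlinear flow of another model.

Consider the GPE in $d\leq3$ dimensions, with $\hbar=m=1$,
\begin{equation}
i\partial_t\psi=\tfrac12\left[p^2+\br\cdot K(t)\br\right]\psi+gN|\psi|^2\psi .
\label{gpe}
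\end{equation}
Here $\bp=-i\nabla$, $g\neq0$ is a constant, $\psi$ is normalized to one, and the number of atoms $N\geq0$ is treated as a continuous parameter. The trap $K$ is a real symmetric matrix, and we call it confining if $K(t)\geq0$ at all times. We write $\|\cdot\|_q$ for the $L^q$ norm. Solutions are taken to be continuous in time with values in the space $\Sigma$ whose norm is $\|f\|=\|(p^2+r^2)f\|_2$. This norm is equivalent to $\|f\|_{H^2}+\|r^2f\|_2$, so that $\Sigma$ is an algebra for $d\leq3$. It controls the peak density, the width and the energy.

The second species has mass $m'$, coupling $g'$ and an arbitrary continuous trap $K'$,
\begin{equation}
i\partial_\tau\chi=\tfrac12\left[p^2/m'+\br\cdot K'(\tau)\br\right]\chi+g'N|\chi|^2\chi .
\label{dual}
\end{equation}
Let $\tau(t)$, a real symmetric matrix $P(t)$ and a real matrix $\Lambda(t)$ with $\det\Lambda>0$ be continuously differentiable. The duality transformation is $\phi(t)=\cU(t)\chi(\tau(t))$, where
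\begin{equation}
(\cU f)(\br)=(\det\Lambda)^{-1/2}\,e^{\frac i2\br\cdot P\br}f(\Lambda^{-1}\br).
\label{map}
\end{equation}
Substitution gives
\begin{align}
i\partial_t\phi&=H(t)\phi+\nu(t)\,gN|\phi|^2\phi ,\nonumber\\
\nu&=\frac{g'}{g}\,\dot\tau\det\Lambda .
\label{target}
\end{align}
The Hamiltonian $H=i\dot\cU\cU^{-1}+\dot\tau\,\cU H'\cU^{-1}$, with $H'$ the linear part of Eq.~(\ref{dual}), is quadratic in $(\br,\bp)$. Its kinetic term is $\dot\tau\,\bp\cdot\Lambda\Lambda^\top\bp/2m'$. Thus Eq.~(\ref{target}) can coincide with Eq.~(\ref{gpe}) only if $\nu=1$ and $\dot\tau\Lambda\Lambda^\top=m'$. These conditions force $gg'>0$ and, unless $d=2$, a constant $\dot\tau$ and a constant scale. Any further duality has to be attained as a limit.

We say that the duality is \emph{realized} on $[0,T]$ if there are traps $K_n(t)$, and sets $G_n\subset[0,T]$ containing $0$ and $T$ with measure tending to $T$, that have the following property. For every solution $\phi$ of Eq.~(\ref{target}) on $[0,T]$, the solution $\psi_n$ of Eq.~(\ref{gpe}) in the trap $K_n$, with the same $N$ and the same initial value, exists on $[0,T]$ for large $n$, and
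\begin{equation}
\sup_{t\in G_n}\ \min_{\theta\in\mathbb R}\|\psi_n(t)-e^{i\theta}\phi(t)\|\longrightarrow0 .
\label{def}
\end{equation}
The convergence is required to be uniform on compact sets of such data $(N,\phi(0))\in[0,\infty)\times\Sigma$. Our main result is the following.

\emph{The duality is realized if and only if}
\begin{equation}
\nu(t)=\frac{g'}{g}\,\frac{d\tau}{dt}\,\det\Lambda\ \geq\ 1,\qquad 0\leq t\leq T .
\label{main}
\end{equation}
\emph{If this holds, the traps can be chosen smooth and confining. If it fails, the duality cannot be realized even with expulsive traps and with the $L^2$ norm in Eq.~(\ref{def}).}

Let us first remove the linear motion. The propagator $S$ of a quadratic Hamiltonian acts on $(\br,\bp)$ by a symplectic matrix $M$, whose upper blocks we call $A$ and $B$. We use two standard facts \cite{sympl}. First, $M$ determines $S$ up to a sign, and $Sf$ depends continuously on $M$ in $\Sigma$ up to this sign. Second, $S=\cU R$, where $\cU$ has the form (\ref{map}) with scale matrix $(AA^\top+BB^\top)^{1/2}$, and $R$ corresponds to an orthogonal symplectic matrix. The operator $R$ commutes with $p^2+r^2$ and is therefore an isometry of $\Sigma$. It follows that
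\begin{align}
\cN_M(u)&\equiv S^{-1}\big(|Su|^2Su\big)=w(M)\,R^{-1}\big(|Ru|^2Ru\big),\nonumber\\
w(M)&=\det(AA^\top+BB^\top)^{-1/2}.
\label{N}
\end{align}
The map $\cN_M(u)$ is jointly continuous in $M$ and $u$. The algebra property gives
\begin{equation}
\|\cN_M(u)-\cN_M(v)\|\leq Cw(M)(\|u\|+\|v\|)^2\|u-v\|,
\label{lip}
\end{equation}
with $C$ independent of $M$. Moreover, $M_0M_0^\top\geq|M_0^{-1}|^{-2}$, where $|\cdot|$ is the operator norm, and hence
\begin{equation}
w(MM_0)\leq|M_0^{-1}|^d\,w(M).
\label{sub}
\end{equation}

Let $S_n,M_n$ describe the linear motion in the trap $K_n$, and $S,M$ that generated by $H(t)$. Setting $\psi_n=S_nu_n$ and $\phi=Su$, we find
\begin{equation}
i\dot u_n=gN\cN_{M_n}(u_n),\qquad i\dot u=gN\nu\,\cN_M(u).
\label{ode}
\end{equation}
These are ordinary differential equations in $\Sigma$. By Eq.~(\ref{lip}), their solutions exist as long as they remain bounded, and depend continuously on the data. However violent the trap may be, the effect of the interaction is controlled by the single number $\int w(M_n)\,dt$, which we call the weight.

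We now show that every linear canonical transformation can be performed at a negligible cost in time and in weight. We use free flights and converging kicks $\exp[-ic({\bf e}\cdot\br)^2/2]$, with $c>0$ and ${\bf e}$ a unit vector. The kicks will be smoothed later. Call a symplectic matrix a \emph{gate} if finite sequences of kicks and flights lead from the identity to matrices arbitrarily close to it, with arbitrarily small duration and weight. By Eq.~(\ref{sub}), such sequences have a small weight from any fixed starting matrix as well, and a product of gates is a gate.

On the coordinate and the momentum along ${\bf e}$, a flight and a kick act as
\[
F(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
L(c)=\begin{pmatrix}1&0\\-c&1\end{pmatrix}.
\]
Let $X\in SL(2,\mathbb R)$ have diagonal entries $A,D$ and upper right entry $B<0$. Direct multiplication shows that $X=L(a)F(\delta)L(b)F(\delta)L(c)$, where
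\begin{equation}
a=\frac1\delta-\frac{1+D}{B},\quad
b=\frac{2\delta-B}{\delta^2},\quad
c=\frac1\delta-\frac{1+A}{B}.
\label{triple}
\end{equation}
All three kicks are converging for small $\delta$. The transverse directions undergo $F(2\delta)$, which tends to the identity, and they contribute factors not exceeding one to $w$. The weight of the first flight is therefore at most
\begin{align}
\int_0^\delta\frac{dt}{\sqrt{(1-ct)^2+t^2}}
&\leq\frac{2}{\sqrt{1+c^2}}\,{\rm arsinh}\frac{(1+c^2)\delta}{2}\nonumber\\
&=O\big(\delta\ln(1/\delta)\big).
\label{log}
\end{align}
The inequality follows by centering the interval of integration at the maximum of the integrand. At a time $t$ before the end of the second flight, the matrix is $F(-t)L(-a)X$. The first row of $F(-t)L(-a)$ is $(1-at,-t)$, so Eq.~(\ref{sub}) gives the same estimate for this flight. Hence $X$ is a gate. Note that the cloud is focused along one axis at a time, and this is what keeps the weight small.

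The remaining elements of $SL(2,\mathbb R)$ are products of these. Let $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, which is a gate. If $B>0$, we write $X=J^2(-X)$. If $B=0$, we write $X=(XJ^{-1})J$, where the upper right entry of $XJ^{-1}$ is $A\neq0$. Flights and kicks of either sign along any ${\bf e}$ are thus gates. Their products include all upper and lower block-triangular symplectic matrices with unit diagonal blocks, and these generate the symplectic group. Hence \emph{every symplectic matrix is a gate}.

We can now prove that Eq.~(\ref{main}) is sufficient. Put $h=T/n$, $t_j=jh$ and $\lambda=\sqrt h$, and let $Z$ be the dilation $(\br,\bp)\to(\lambda\br,\bp/\lambda)$. For large $n$, the cycle $[t_j,t_{j+1}]$ consists of four steps:

(i) a gate that brings $Z^{-1}M_n$ within $h$ of $M(t_j)$;

(ii) a flight of duration $[\nu(t_j)-1]\,h\lambda^d$;

(iii) a gate that brings $M_n$ within $h$ of $M(t_j)$;

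(iv) a flight until $t_{j+1}$.

\noindent The duration and the weight of each gate are taken to be less than $h^2$. Step (ii) is where $\nu\geq1$ is needed. Let $G_n$ consist of $t=0$ and all the steps (iv). Its measure tends to $T$, and $M_n(t)=M(t)+O(h)$ on $G_n$.

Since $Z^{-1}F(t)=F(t/\lambda^2)Z^{-1}$, we have $Z^{-1}M_n=M(t_j)+O(\sqrt h)$ throughout step (ii). Also, $\cN_{M_n}=\lambda^{-d}\cN_{Z^{-1}M_n}$. Steps (ii) and (iv) therefore contribute to the integral of $\cN_{M_n}(u(t))$ the vector $\cN_{M(t_j)}(u(t_j))$ multiplied by $[\nu(t_j)-1]h$ and by $h$, respectively. The errors are $o(h)$ uniformly in $j$, by uniform continuity on compact sets. The gates contribute $O(h^2)$, and the weight of a whole cycle is $O(h)$. Summing over the cycles, we find that the total weight is bounded independently of $n$, and that
\begin{equation}
\eta_n\equiv\sup_{t\leq T}\Big\|\int_0^t\big[\cN_{M_n}(u)-\nu\cN_M(u)\big]dt'\Big\|\longrightarrow0 .
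\label{res}
\end{equation}

At fixed $n$, replace each kick by a smooth non-negative pulse of the same area, supported in $(0,T)$. As the widths of the pulses tend to zero, the linear motion stays bounded and converges to the kicked one, uniformly away from the kick times. The weight and $\eta_n$ then change arbitrarily little. All the above properties thus hold for smooth confining traps, once small neighborhoods of the pulses are removed from $G_n\setminus\{0\}$.

Finally, we subtract the two equations (\ref{ode}). As long as $\|u_n-u\|\leq1$, Eq.~(\ref{lip}) and Gronwall's inequality give
\begin{equation}
\|u_n-u\|\leq\big(\|u_n(0)-u(0)\|+|g|N\eta_n\big)\,e^{C'\int_0^Tw(M_n)dt},
\label{gron}
\end{equation}
where $C'$ depends only on $|g|N$ and $\sup_t\|u\|$. The right side tends to zero. Hence $u_n$ exists on $[0,T]$ for large $n$ and converges uniformly to $u$. Together with $M_n=M+O(h)$ on $G_n$, this proves Eq.~(\ref{def}). A compact set of data gives a compact set of trajectories $u$, on which all the estimates are uniform.

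We next prove that Eq.~(\ref{main}) is necessary. The difficulty is that Eq.~(\ref{def}) ignores an overall phase, which may depend on the state and could conceal a large effect of the interaction. Suppose that Eq.~(\ref{def}) holds in $L^2$ for some harmonic traps, and choose any sequence $t_n\in G_n$. For normalized $f\in\Sigma$, define
\begin{align}
W_n&=1+\int_0^{t_n}w(M_n)\,dt,\nonumber\\
Y_n(f)&=\frac1{W_n}\int_0^{t_n}\big[\cN_{M_n}(f)-\nu\cN_M(f)\big]dt .
\label{Y}
\end{align}
By Eq.~(\ref{lip}), $\|Y_n(f)\|\leq C\|f\|^3$ uniformly in $n$. Let $f_0=\pi^{-d/4}e^{-r^2/2}$, and let $\Pi_f$ be the projector on the orthogonal complement of $f$ in $L^2$.

The case $N=0$ shows that the unitary operators $V_n=S(t_n)^{-1}S_n(t_n)$ asymptotically multiply each vector of $\Sigma$ by a phase. Comparing $f_0$, a vector $f\perp f_0$ and their sum shows that the phase is common to all vectors. Up to this phase, $V_n$ and $V_n^{-1}$ tend strongly to the identity, and hence uniformly on compact subsets of $L^2$. Now fix the initial state $f$. For a small enough $N_0$, the solutions $u$ with $N\leq N_0$ exist on $[0,T]$, and their values form a compact set. Eq.~(\ref{def}) then implies
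\begin{equation}
\big\|\Pi_{u(t_n)}\,[u_n(t_n)-u(t_n)]\big\|_2\longrightarrow0,
\label{proj}
\end{equation}
uniformly in $N\leq N_0$. Take $N=\epsilon/W_n$, with $\epsilon$ small and fixed. By Eqs.~(\ref{lip}) and (\ref{ode}), both $u_n$ and $u$ equal $f+O(\epsilon)$ on $[0,t_n]$, and
\[
u_n(t_n)-u(t_n)=-ig\epsilon\,Y_n(f)+O(\epsilon^2),
\]
with constants independent of $n$. Inserting this in Eq.~(\ref{proj}) gives $\limsup_n\|\Pi_fY_n(f)\|_2=O(\epsilon)$. Since $\epsilon$ is arbitrary, $\Pi_fY_n(f)\to0$ in $L^2$.

Consider the real functional
\begin{align}
\Phi_n(f)&=\langle f,Y_n(f)\rangle\nonumber\\
&=\frac1{W_n}\int_0^{t_n}\big(\|S_nf\|_4^4-\nu\|Sf\|_4^4\big)dt .
\label{Phi}
\end{align}
Along a smooth path $f_s$ of normalized states we have ${\rm Re}\langle\partial_sf_s,f_s\rangle=0$, and so
\[
\partial_s\Phi_n(f_s)=4\,{\rm Re}\langle\partial_sf_s,\Pi_{f_s}Y_n(f_s)\rangle .
\]
Dominated convergence gives $\Phi_n(f)-\Phi_n(f_0)\to0$ for every normalized $f\in\Sigma$. On the other hand, $\|Sf\|_4^4=w(M)\|Rf\|_4^4$ implies $|\Phi_n(f)|\leq C\sup_R\|Rf\|_\infty^2$, with $C$ independent of $n$ and $f$.

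This supremum can be made arbitrarily small. Choose $k$ points $z_j$ in phase space, no $2d+1$ of which lie in a hyperplane. Let $f$ be the normalized sum of the coherent states centered at the points $\ell z_j$. The operator $R$ rotates these centers by an orthogonal matrix and changes the phases of the terms. After such a rotation, no $2d+1$ of the points $z_j$ can have the same position coordinate. By compactness of the orthogonal group, there is a $\varrho>0$, independent of $R$, such that every ball of radius $\varrho\ell$ in position space contains at most $2d$ centers. As $\ell\to\infty$, the coherent states become orthogonal and the tails of the distant ones vanish, so that
\[
\limsup_{\ell\to\infty}\ \sup_R\|Rf\|_\infty^2\leq4d^2/k .
\]
Since $k$ is arbitrary, $\Phi_n(f_0)\to0$.

The state $f_0$ is invariant under every $R$ up to a phase, and thus $\|Sf_0\|_4^4=w(M)\|f_0\|_4^4$. If $W_n$ diverged along a subsequence, $\Phi_n(f_0)$ would tend to $\|f_0\|_4^4\neq0$ along it. Therefore $W_n$ is bounded, and
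\begin{equation}
\int_0^{t_n}w(M_n)\,dt-\int_0^{t_n}\nu\,w(M)\,dt\longrightarrow0 .
\label{budget}
\end{equation}
Pass to a subsequence for which the measures of $[0,T]\setminus G_n$ have a finite sum. Almost every $t$ then belongs to all but finitely many $G_n$. At such a time, $S_nf_0\to Sf_0$ in $L^2$ up to phases, and the lower semicontinuity of the $L^4$ norm gives $\liminf_nw(M_n)\geq w(M)$. Applying Eq.~(\ref{budget}) at two such times $t'<t''$ and using Fatou's lemma, we obtain
\[
\int_{t'}^{t''}(\nu-1)\,w(M)\,dt\geq0 .
\]
Since $\nu$ is continuous and $w>0$, Eq.~(\ref{main}) follows. This completes the proof of the main result.

Note that Eq.~(\ref{budget}) used the comparison of the two systems at the time $t_n$ only. Suppose that we ask merely for the final state $\phi(T)$, and allow the trap to act for any duration $T_n$. The same argument shows that the total weight converges to $\int_0^T\nu\,w(M)\,dt$, which must then be non-negative. This fails for $g'=g$ and $\dot\tau<0$. Thus, \emph{no sequence of harmonic traps, however long or strong, undoes the evolution of the same species for all initial states and uniformly in small $N$}. This does not forbid the refocusing of particular states, such as the scaling solutions.

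We now turn to explosions and implosions. Let $I(\tau)=\frac12\int r^2|\chi|^2d^d\br$, and let ${\cal I}(t)$ be the same moment of $\phi$. For a scalar $\Lambda$, we have ${\cal I}=\Lambda^2I$. Take first $gg'>0$ and the scale factor $\Lambda=\beta/\tau$ of Ref.~\cite{ghosh}, with $\beta>0$ in our convention. Equality in Eq.~(\ref{main}) fixes the clock,
\begin{equation}
t=-\frac{g'}{g}\,\frac{\beta^d}{(d-1)\,\tau^{d-1}},\qquad
{\cal I}=\frac{\beta^2I(\tau)}{\tau^2},
\label{inv}
\end{equation}
for $d=2,3$, while $t=(g'/g)\beta\ln\tau$ for $d=1$. The case $d=2$, $g'=g$, $P=1/t$ is the duality of Ref.~\cite{ghosh}. In three dimensions the inversion is replaced by $\tau\propto(-t)^{-1/2}$. A freely exploding repulsive condensate has $I=O(\tau^2)$ at large $\tau$, by the conservation of energy. Its dual starts from an infinite size at $t=-\infty$ and shrinks to a finite size at $t=0$. If one insists on $\tau=-\beta^2/t$ in three dimensions, then $\nu=g'\beta/(g\tau)$, and the duality is realized precisely up to $\tau=g'\beta/g$.

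For $gg'<0$, no rescaling is needed. The choice $\Lambda=1$, $P=0$ and $\nu=1$ gives
\begin{equation}
\phi(t,\br)=\chi\big(\tau_0-|g/g'|\,t,\ \br\big).
\label{rev}
\end{equation}
Every explosion of one species is thus replayed as an implosion of the other, without any phase conjugation of the state.

For $K'=0$, the trap that realizes Eq.~(\ref{rev}) can be written down explicitly. Here $M(t)=F(-\kappa t)$, with $\kappa=|g/g'|/m'$. In each period $h$, apply along each Cartesian axis in turn three kicks separated by $\delta\leq h/(4d)$, of strengths
\begin{equation}
a=c=\frac1\delta+\frac{2}{(1+\kappa)h-2\delta},\qquad
b=\frac{(1+\kappa)h}{\delta^2},
\label{prot}
\end{equation}
and leave the trap off for the rest of the period. By Eq.~(\ref{triple}), each triple acts on its axis as $F(2\delta-(1+\kappa)h)$. A period therefore acts exactly as $F(-\kappa h)$. Since $1/\delta\leq c\leq2/\delta$, Eq.~(\ref{log}) shows that the total weight of the triples is $O((\delta/h)\ln(1/\delta))$. Outside the triples the linear motion is $F(s)$ with $s=-\kappa t+O(h)$. The inequality $\|(e^{-isp^2/2}-1)f\|_2\leq|s|\,\|p^2f\|_2/2$ implies
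\[
\|\cN_{F(s)}(u)-\cN_{F(s')}(u)\|_2\leq C|s-s'|\,\|u\|^3 .
\]
If $h$ and the weight of the triples tend to zero, Eqs.~(\ref{res}) and (\ref{gron}) apply and keep the solution bounded in $\Sigma$. Eq.~(\ref{lip}) remains true when both differences are measured in $L^2$. Repeating the Gronwall estimate in that norm gives, at the end of every period in $[0,T]$,
\begin{equation}
\min_\theta\|\psi-e^{i\theta}\phi\|_2\leq C\Big(h+\frac\delta h\ln\frac1\delta\Big),
\label{rate}
\end{equation}
provided the bracket is small enough. The choice $\delta=h^2$ gives an error $O(h\ln(1/h))$.

The duality can be continued all the way to the end of an explosion or a collapse. Let Eq.~(\ref{main}) hold on $[0,T^*)$ with $T^*\leq\infty$, let $\phi$ be a solution there, and let $0=T_0<T_1<\cdots$ tend to $T^*$. \emph{For every continuous $\epsilon(t)>0$, there are a smooth confining trap and an exact solution $\psi$ of Eq.~(\ref{gpe}) on $[0,T^*)$ such that $\min_\theta\|\psi-e^{i\theta}\phi\|<\epsilon(t)$, except on a prescribed, arbitrarily small fraction of each $[T_j,T_{j+1}]$.}

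To see this, put $\epsilon_j=2^{-j-2}\min_{[0,T_{j+1}]}\epsilon$. Suppose that the trap has been chosen on $[0,T_j]$, together with a solution $\psi^j$ that equals $\phi$ at $T_j$ up to a phase. Use our construction on $[T_j,T_{j+1}]$, and let $\psi^{j+1}$ be the solution that equals $\phi$ at $T_{j+1}$. The estimate (\ref{gron}) also holds backwards in time, with $2\eta_n$ in place of $\eta_n$. For large $n$, $\psi^{j+1}$ is therefore within $\epsilon_j$ of $\phi$ on $G_n$, up to a phase. After adjusting its constant phase, it is as close as we wish to $\psi^j$ at $T_j$. By the continuous dependence on the data, we can choose $n$ so that it extends to $[0,T_j]$ and stays within $\epsilon_j$ of $\psi^j$ there. The sequence $\psi^j$ converges uniformly on compact intervals to a solution $\psi$. On the good part of $[T_j,T_{j+1}]$, its error is at most $\sum_{k\geq j}\epsilon_k<\epsilon(t)$, as claimed.

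For example, let $\chi$ be any collapsing solution of an untrapped attractive species. Its time-reversed conjugate is also a solution, so Eq.~(\ref{rev}) allows $\phi(t)=\chi^*(|g/g'|t)$. A repulsive condensate can therefore follow the density profile of the attractive collapse up to the singularity, with an error on the good times that vanishes as the singularity is approached. In the same way, it can follow a bright soliton for all time.

We remark that the anisotropy of the pulses is essential in the two dimensional setting of Ref.~\cite{ghosh}. Let $d=2$ and $m'=1$, let $K_n$, $K'$, $\Lambda$ and $P$ be scalars, and suppose that the duality is realized. For a state $f$ with moment $I$, put $E_g=\frac12\int(|\nabla f|^2+gN|f|^4)$ and ${\cal D}={\rm Im}\int f^*\br\cdot\nabla f$. In an isotropic trap, Eq.~(\ref{gpe}) gives $\dot I={\cal D}$, $\dot{\cal D}=2E_g-2KI$ and $\dot E_g=-K{\cal D}$. Hence the Casimir invariant $Q_g=IE_g-{\cal D}^2/4$ of Ref.~\cite{ghosh} is conserved. It is also continuous on $\Sigma$ and invariant under $\cU$. By Eq.~(\ref{def}), every solution $\chi$ on the interval considered must then conserve both $Q_g$ and $Q_{g'}$, and thus their difference $\frac12(g-g')N\,I\int|\chi|^4$. But for the state $f_0e^{ir^4}$, the continuity equation gives
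\[
\frac{d}{d\tau}\ln\Big(I\int|\chi|^4\Big)=8 .
\]
The solution through this state exists on the whole interval for small $N>0$, and we conclude that $g'=g$. The $O(2,1)$ symmetry behind the original duality is thus exactly what forbids a change of coupling at fixed $N$.

In conclusion, the explosion-implosion duality extends to the cubic GPE in one, two and three dimensions and to every pair of non-zero couplings, and Eq.~(\ref{main}) characterizes completely the transformations (\ref{map}) that a harmonic trap can realize. The construction does not cover the one dimensional quintic model of Ref.~\cite{ghosh}, for which the integrand of Eq.~(\ref{log}) is squared and the weight of a focus does not vanish. All our statements concern the GPE. A higher accuracy requires stronger pulses and a stronger transient compression, so the accuracy attainable in a laboratory will be limited by the harmonicity of the trap and by the validity of the mean-field description. Within that description, \emph{harmonic confinement alone suffices to make the explosion of a repulsive condensate and the implosion of an attractive one the same process, run in opposite directions}.

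\begin{thebibliography}{99}

\bibitem{astro} L. O'C. Drury and J. T. Mendon\c{c}a, Phys. Plasmas {\bf 7}, 5148 (2000); L. O'Raifeartaigh and V. V. Sreedhar, Ann. Phys. (N.Y.) {\bf 293}, 215 (2001).

\bibitem{ghosh} P. K. Ghosh, \emph{Explosion-implosion duality in the Bose-Einstein condensation}, cond-mat/0109073.

\bibitem{tala} V. I. Talanov, JETP Lett. {\bf 11}, 199 (1970).

\bibitem{scal} Yu. Kagan, E. L. Surkov and G. V. Shlyapnikov, Phys. Rev. A {\bf 54}, R1753 (1996); L. P. Pitaevskii and A. Rosch, Phys. Rev. A {\bf 55}, R853 (1997); Y. Castin, C. R. Physique {\bf 5}, 407 (2004).

\bibitem{efi} S. Deng {\it et al.}, Science {\bf 353}, 371 (2016); X.-Z. Wu {\it et al.}, \emph{Reversibility of nonequilibrium dynamics in a unitary Fermi gas}, arXiv:2611.00563.

\bibitem{wamba} E. Wamba, A. Pelster and J. R. Anglin, \emph{Exact quantum field mappings between different experiments on quantum gases}, arXiv:1603.06626.

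\bibitem{lattice} H. Pu {\it et al.}, cond-mat/0212040; B. Eiermann {\it et al.}, Phys. Rev. Lett. {\bf 92}, 230401 (2004); M. Mitchell {\it et al.}, arXiv:2106.00825.

\bibitem{martin} J. Martin, B. Georgeot and D. L. Shepelyansky, \emph{Time reversal of Bose-Einstein condensates}, arXiv:0804.3514.

\bibitem{echo} F. M. Cucchietti, quant-ph/0609202; C. Weiss, arXiv:1206.3372. For the optical analogue, see \emph{Nonlinear imaging in photonic lattices}, arXiv:1612.06550.

\bibitem{mielnik} B. Mielnik, J. Math. Phys. {\bf 27}, 2290 (1986); \emph{Quantum operations: technical or fundamental challenge?}, arXiv:1305.3664.

\bibitem{bp} K. Beauchard and E. Pozzoli, \emph{Examples of small-time controllable Schr\"odinger equations}, arXiv:2407.05698.

\bibitem{carles} R. Carles, Indiana Univ. Math. J. {\bf 49}, 475 (2000).

\bibitem{gt} I. R. Gabitov and S. K. Turitsyn, Opt. Lett. {\bf 21}, 327 (1996).

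\bibitem{control} K. Beauchard, R. Carles and E. Pozzoli, arXiv:2510.14461; V. Nersesyan, arXiv:2611.29569 and arXiv:2611.29575.

\bibitem{sympl} G. B. Folland, \emph{Harmonic Analysis in Phase Space} (Princeton University Press, 1989), Chap.~4; Arvind, B. Dutta, N. Mukunda and R. Simon, Pramana {\bf 45}, 471 (1995), where the factorization used here is called the pre-Iwasawa decomposition.

\end{thebibliography}
\end{document}
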